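\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\hP}{\hat{P}}
\newcommand{\he}{\hat{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{$\beta$-Products of Random Matrices: Topological Expansion, Free Convolution and Gaussian Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorin and Marcus extended the product of two randomly rotated $N\times N$ matrices to every Dyson index $\beta>0$, and left open its behavior as $N\to\infty$. We determine this behavior for all polynomial statistics. The joint cumulants of the empirical moments are rational functions of $1/N$ and $2/(\beta N)$, and we show that they have a topological expansion and obey bounds that are uniform in $\beta$.

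It follows that the $\beta$-product converges to the free multiplicative convolution for every fixed $\beta$, and more generally whenever $\beta N\to\infty$. If $\beta N$ has a finite limit, the free convolution is replaced by an explicit deformation of the classical one. In all these regimes the fluctuations are Gaussian, with variance of order $1/(N+\beta N^2/2)$, and we identify their covariance. The conjectured positivity of the $\beta$-product is not needed.
\end{abstract}

\section{Introduction}

Let $A$ and $B$ be positive $N\times N$ matrices with real, complex or quaternionic entries, and let $U$ be a Haar distributed rotation. By the work of Voiculescu \cite{Voi}, the spectrum of $AUBU^*$ is described for large $N$ by the free multiplicative convolution $\boxtimes$. The three fields correspond to the values $\beta=1,2,4$ of the Dyson index. Although other values of $\beta$ have no matrix model, Gorin and Marcus \cite{GM} used special functions to define a sum $a\boxplus_\beta b$ and a product $a\boxtimes_\beta b$ of two spectra for all $\beta>0$. They proved that the expected characteristic polynomials do not depend on $\beta$, and are the finite free convolutions of \cite{MSS}. They suggested that the limit $N\to\infty$ should then also be independent of $\beta$, and stated the study of this limit as an open problem \cite[Section 1]{GM}.

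The additive half of the problem is now well understood through Dunkl operators. Laws of large numbers were obtained by Benaych-Georges, Cuenca and Gorin \cite{BCG} at high temperature, where $\beta N$ converges, and by Yao \cite{Yao} at fixed $\beta$. Xu \cite[Theorem 8.2]{Xu} recently proved central limit theorems in both regimes. Discrete analogs appear in \cite{Huang,CD}. Less is available for products. Fluctuations are understood in the classical matrix models, see \cite{CMSS,GS,MP}, and for general $\beta$ Ahn \cite{Ahn} treated products of $\beta$-Jacobi ensembles. To our knowledge, even the law of large numbers was not known for the $\beta$-product of two general spectra.

This paper solves the multiplicative half of the problem, with one argument for all the ways in which $\beta$ may vary with $N$. We now state the results. The notation is reviewed in Section \ref{sec:prelim}.
\bigskip

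\noindent\textbf{The $\beta$-product.} By a \emph{state} in dimension $N$ we mean a linear functional $\E$ on symmetric polynomials in $N$ variables with $\E[1]=1$. A vector $a\in\C^N$ defines a state by evaluation, and a random vector with finite moments defines one by expectation. Let $P_\lambda$ be the Jack polynomial with parameter $\alpha=2/\beta$, and set $\hP_\lambda=P_\lambda/P_\lambda(1,\dots,1)$. The \emph{$\beta$-product} of two states $\E_a$ and $\E_b$ is the state determined by
\begin{equation}\label{eq:def}
\E_{a\boxtimes_\beta b}[\hP_\lambda]=\E_a[\hP_\lambda]\,\E_b[\hP_\lambda]\qquad\text{for all $\lambda$ with at most $N$ parts.}
\end{equation}
For positive vectors $a$ and $b$ this is integration against the distribution constructed in \cite[Section 2]{GM}. If $\beta=1,2,4$, it is the law of the spectrum of $AUBU^*$.

We write $m_k(a)=\frac1N\sum_i a_i^k$ for the empirical moments, $m(a)$ for their sequence, and $c_r$ for joint cumulants under a state. The following parameters are used throughout:
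\begin{equation}\label{eq:param}
u=\frac1N,\qquad v=\frac{2}{\beta N},\qquad w=\frac{v}{1+v}=\frac{1}{1+\beta N/2},\qquad h=uw=\frac{1}{N(1+\beta N/2)}.
\end{equation}
\medskip

\noindent\textbf{Topological expansion.} Our main result holds at finite $N$.

\begin{theorem}[Structure of the cumulants]\label{thm:main}
Let $\bk=(k_1,\dots,k_r)$ be positive integers with sum $n$. There is a polynomial $F_\bk(x,y;u,v)$ in $x_1,\dots,x_n,y_1,\dots,y_n$, with coefficients in $\Q(u,v)$, such that for all $\beta>0$, $N\ge n$ and $a,b\in\C^N$ the cumulants of $a\boxtimes_\beta b$ are
\begin{equation}\label{eq:main}
c_r(m_{k_1},\dots,m_{k_r})=(uv)^{r-1}F_\bk(m(a),m(b);u,v).
\end{equation}
It has the following properties.
\begin{enumerate}[(i)]
\item The denominators of its coefficients are products of factors $1+jv-iu$ with $0\le i,j<n$.
\item $F_\bk(x,y;u,v)=F_\bk(x,y;-v,-u)$.
\item As functions of $(u,w)$, the coefficients of $H_\bk(x,y;u,w):=(1+v)^{r-1}F_\bk(x,y;u,v)$ are rational, and have no pole in the closed rectangle $[0,1/n]\times[0,1]$.
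\end{enumerate}
\end{theorem}

The right-hand side of \eqref{eq:main} equals $h^{r-1}H_\bk$. So (iii) shows that if the entries of $a$ and $b$ are bounded by $M$, then
\[
|c_r(m_{k_1},\dots,m_{k_r})|\le C(\bk,M)\,h^{r-1}\qquad\text{for all }\beta>0\text{ and }N\ge n.
\]
Properties (i) and (ii) give the expansion in $1/N$, which we state for the power sums $p_k=Nm_k$.

\begin{corollary}[Topological expansion]\label{cor:top}
There are polynomials $F_\bk^{g,s}(x,y)$, depending on neither $\beta$ nor $N$, such that for every $\beta>0$ and all large $N$,
\[
c_r(p_{k_1},\dots,p_{k_r})=\sum_{g,s\ge0}\Big(\frac2\beta\Big)^{r-1+g}\Big(\frac2\beta-1\Big)^{s}N^{2-2g-s-r}\,F_\bk^{g,s}(m(a),m(b)).
\]
The series converges.
\end{corollary}

The exponent of $N$ is the Euler characteristic of a surface with $g$ handles, $s$ cross-caps and $r$ boundary components.
\bigskip

\noindent\textbf{Limit theorems.} We say that a sequence of states, one in each dimension $N$, \emph{converges in moments} to $x=(x_k)_{k\ge1}$ if $\E[m_{k_1}\cdots m_{k_r}]\to x_{k_1}\cdots x_{k_r}$ for all $\bk$. To describe the possible limits of a $\beta$-product, put $g_k=\gamma(\gamma+1)\cdots(\gamma+k-1)/k!$ and define polynomials $X_k=X_k(x;\gamma)$ by
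\begin{equation}\label{eq:X}
\sum_{k\ge0}g_kX_k(x;\gamma)\,t^k=\exp\Big(\gamma\sum_{k\ge1}\frac{x_k}{k}t^k\Big).
\end{equation}
The coefficients of $X_k$ are regular for $\gamma\ge0$, and $X_k(x;0)=x_k$. Also, $X_k$ is a positive multiple of $x_k$ plus a polynomial in $x_1,\dots,x_{k-1}$. Hence for $0\le\gamma<\infty$ the equations
\begin{equation}\label{eq:gammaconv}
X_k(z;\gamma)=X_k(x;\gamma)\,X_k(y;\gamma),\qquad k\ge1,
\end{equation}
determine a sequence $z=x\boxtimes_\gamma y$. At $\gamma=0$ this is the rule for multiplying classically independent random variables. For $\gamma=\infty$ we let $x\boxtimes_\infty y$ be the free multiplicative convolution of the moment sequences $x$ and $y$, recalled in \eqref{eq:free}.

\begin{theorem}[Law of large numbers]\label{thm:lln}
Let $\beta=\beta_N>0$ satisfy $\beta N/2\to\gamma\in[0,\infty]$. If $\E_a$ and $\E_b$ converge in moments to $x$ and $y$, then $\E_{a\boxtimes_\beta b}$ converges in moments to $x\boxtimes_\gamma y$. In particular, for every fixed $\beta>0$ the limit is the free multiplicative convolution.
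\end{theorem}

A sequence of states has \emph{Gaussian fluctuations with covariance $\Sigma$} if it converges in moments and
\[
h^{-1}c_2(m_k,m_l)\to\Sigma_{kl},\qquad h^{-r/2}c_r(m_{k_1},\dots,m_{k_r})\to0\quad\text{for }r\ge3.
\]
This means that the limiting joint moments of $h^{-1/2}(m_k-\E[m_k])$ are given by Wick's formula. Deterministic vectors with convergent moments are the simplest example, with $\Sigma=0$. We set
\[
\Sigma^\gamma_{kl}(x,y):=H_{(k,l)}\Big(x,y;0,\frac1{1+\gamma}\Big),
\]
which is continuous in $\gamma\in[0,\infty]$.

\begin{theorem}[Central limit theorem]\label{thm:clt}
In the setting of Theorem \ref{thm:lln}, suppose that $\E_a$ and $\E_b$ have Gaussian fluctuations with covariances $\Sigma^a$ and $\Sigma^b$, and write $z=x\boxtimes_\gamma y$. Then $\E_{a\boxtimes_\beta b}$ has Gaussian fluctuations with covariance
\[
\Sigma^\gamma_{kl}(x,y)+\sum_{i,j}\Big(\frac{\partial z_k}{\partial x_i}\frac{\partial z_l}{\partial x_j}\Sigma^a_{ij}+\frac{\partial z_k}{\partial y_i}\frac{\partial z_l}{\partial y_j}\Sigma^b_{ij}\Big).
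\]
\end{theorem}

Both theorems can be iterated, so they apply to any fixed number of factors. The last result identifies $\Sigma^\gamma$.

\begin{theorem}[Covariance]\label{thm:cov}
\begin{enumerate}[(i)]
\item If $A$ and $B$ are positive matrices whose empirical moments converge to $x$ and $y$, and $U$ is Haar unitary, then
\[
\Sigma^\infty_{kl}(x,y)=\lim_{N\to\infty}\operatorname{Cov}\big(\operatorname{Tr}(AUBU^*)^k,\operatorname{Tr}(AUBU^*)^l\big).
\]
\item Let $0<\gamma<\infty$, $k\ge l\ge1$ and $z=x\boxtimes_\gamma y$, and put $\delta_j=X_{k+j}X_{l-j}-X_kX_l$. Then
\begin{equation}\label{eq:cov}
\sum_{i,i'}\partial_iX_k(z)\,\partial_{i'}X_l(z)\,\Sigma^\gamma_{ii'}(x,y)=\gamma(1+\gamma)\sum_{j=1}^{l}\Big(\frac1j+\frac1{k-l+j}\Big)\frac{g_{k+j}\,g_{l-j}}{g_k\,g_l}\,\delta_j(x)\,\delta_j(y).
\end{equation}
\end{enumerate}
\end{theorem}

The matrix $(\partial_iX_k)$ is triangular and invertible, so \eqref{eq:cov} determines $\Sigma^\gamma$. By (i), for fixed $\beta$ and deterministic factors the limiting covariance of the power sums is $2/\beta$ times the unitary one.

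\begin{remark}[Positivity]
It is conjectured that $a\boxtimes_\beta b$ is a probability measure for all positive $a,b$ and all $\beta>0$ \cite[Conjecture 2.1]{GM}. We neither prove nor use this. For that reason, as in \cite{BCG,Xu}, the limit theorems are statements about polynomial observables, and $x\boxtimes_\gamma y$ is treated as a sequence of moments.
\end{remark}

\noindent\textbf{Method and earlier work.} We treat $u$ and $v$ as independent indeterminates. At $v=0$, that is at $\beta=\infty$, the product is deterministic, and we show that the $r$-th cumulant vanishes there to order $r-1$. The duality $\beta\leftrightarrow4/\beta$ exchanges $v$ with $-u$. It therefore turns this low temperature estimate into an estimate for large $N$. The two estimates can be multiplied because the cumulants have no pole at $u=v=0$. The value at that point is then read off along $v=0$, from finite free probability, as Gorin and Marcus had hoped.

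Two theorems of Do\l\k{e}ga and F\'eray are essential. We quote their degree bound for the Goulden--Jackson coefficients \cite{DF16}. We also need a normalized version of their strong factorization property of Jack polynomials \cite{DF17}, which we prove following their use of the Laplace--Beltrami operator. The calculus of maps with small cumulants goes back to Brillinger \cite{Bri} and \'Sniady \cite{Sni}. The convergence of the finite free multiplicative convolution to the free one is taken from Arizmendi, Garza-Vargas and Perales \cite{AGP}.
\bigskip

Section \ref{sec:prelim} fixes notation and collects the quoted results. Section \ref{sec:low} studies the $\beta$-product near $\beta=\infty$. In Section \ref{sec:top} we combine this with duality to prove Theorem \ref{thm:main} and Corollary \ref{cor:top}. Section \ref{sec:limits} contains the proofs of Theorems \ref{thm:lln}, \ref{thm:clt} and \ref{thm:cov}, followed by examples.

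\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Set partitions and cumulants.} Let $\mathcal P(r)$ be the lattice of set partitions of $[r]=\{1,\dots,r\}$, with maximum $1_r$ and join $\vee$. We write $\#\pi$ for the number of blocks of $\pi$. Let $T:\mathcal A\to\mathcal B$ be a linear map between commutative algebras with $T(1)=1$. Its \emph{cumulants} are the multilinear maps defined recursively by
\begin{equation}\label{eq:mc}
T(f_1\cdots f_r)=\sum_{\pi\in\mathcal P(r)}\prod_{V\in\pi}c^T(f_V),\qquad\text{where } c^T(f_V):=c^T_{|V|}(f_i:i\in V).
\end{equation}
Equivalently, if $t_1,\dots,t_r$ are commuting variables with $t_i^2=0$, and $t^V=\prod_{i\in V}t_i$, then
\begin{equation}\label{eq:gen}
T\Big(\exp\sum_it_if_i\Big)=\exp\sum_{V\ne\emptyset}t^Vc^T(f_V).
\end{equation}
A cumulant of order at least $2$ vanishes if one of its arguments is $1$.

We use two classical identities. The first, due to Leonov and Shiryaev \cite{LS}, handles products as arguments. If $\tau=\{W_1,\dots,W_r\}\in\mathcal P(n)$, then
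\begin{equation}\label{eq:LS}
c^T_r\Big(\prod_{i\in W_1}f_i,\dots,\prod_{i\in W_r}f_i\Big)=\sum_{\substack{\pi\in\mathcal P(n)\\ \pi\vee\tau=1_n}}\prod_{V\in\pi}c^T(f_V).
\end{equation}
The second, due to Brillinger \cite{Bri}, handles compositions, and follows by using \eqref{eq:gen} twice:
\begin{equation}\label{eq:Bri}
c_r^{S\circ T}(f_1,\dots,f_r)=\sum_{\pi\in\mathcal P(r)}c^S_{\#\pi}\big(c^T(f_V):V\in\pi\big).
\end{equation}
\medskip

\noindent\textbf{Integer partitions.} For an integer partition $\lambda$ we denote its size, length and transpose by $|\lambda|$, $\ell(\lambda)$ and $\lambda'$, and we set $n(\lambda)=\sum_i(i-1)\lambda_i$. Partitions of equal size are compared in dominance order. Recall that $\nu<\lambda$ implies $n(\nu)>n(\lambda)$. The sum $\lambda+\mu$ is taken row by row.

\subsection{Jack polynomials}

We write $p_k$ and $e_k$ for the power sums and the elementary symmetric functions. The following facts can be found in \cite[Section VI.10]{Mac} and \cite{Sta}.

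\begin{enumerate}[(J1)]
\item $P_\lambda=P^{(\alpha)}_\lambda$ is the monomial symmetric function indexed by $\lambda$, plus a combination of those indexed by $\nu<\lambda$. The coefficients are rational in $\alpha$ and have no pole in $[0,\infty]$. At $\alpha=0$ we have $P_\lambda=e_{\lambda'}$, and at $\alpha=\infty$ only the leading monomial symmetric function remains.
\item The integral form $J_\lambda$ is a multiple of $P_\lambda$, by a factor which is positive for $\alpha>0$. The substitution $p_k\mapsto N$ sends $J_\lambda$ to $\prod_{(i,j)\in\lambda}\big(N+\alpha(j-1)-(i-1)\big)$.
\item The substitution $p_k\mapsto-p_k/\alpha$ sends $P^{(1/\alpha)}_\lambda$ to a nonzero multiple of $P_{\lambda'}^{(\alpha)}$.
\item $P_{(1^k)}=e_k$, and $P_{(k)}$ is proportional to the coefficient of $t^k$ in $\exp\big(\alpha^{-1}\sum_jp_jt^j/j\big)$.
\item With $\partial_i=\partial/\partial p_i$, the Laplace--Beltrami operator
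\[
D=\frac\alpha2\sum_{i,j}ij\,p_{i+j}\partial_i\partial_j+\frac12\sum_{i,j}(i+j)p_ip_j\partial_{i+j}+\frac{\alpha-1}2\sum_ii(i-1)p_i\partial_i
\]
satisfies $DP_\lambda=E_\lambda P_\lambda$, where $E_\lambda=\alpha\,n(\lambda')-n(\lambda)$.
\end{enumerate}

The second order part of $D$ is proportional to $\alpha$. More precisely,
\begin{equation}\label{eq:B}
D(fg)=f\,Dg+g\,Df+\alpha\,\Gamma(f,g),\qquad \Gamma(f,g):=\sum_{i,j}ij\,p_{i+j}\,\partial_if\,\partial_jg.
\end{equation}

Let $\Delta_0$ be the linear map with $\Delta_0J_\lambda=J_\lambda\otimes J_\lambda$, and for $\lambda\vdash n$ write
\begin{equation}\label{eq:GJ}
\Delta_0p_\lambda=\sum_{\mu,\nu\vdash n}c^\lambda_{\mu\nu}(\alpha)\,p_\mu\otimes p_\nu.
\end{equation}
The $c^\lambda_{\mu\nu}$ are the connection coefficients of Goulden and Jackson \cite{GJ}. They are usually defined by expanding $\sum_{\rho\vdash n} J_\rho\otimes J_\rho\otimes J_\rho/\langle J_\rho,J_\rho\rangle_\alpha$ in the basis $p_\lambda\otimes p_\mu\otimes p_\nu/\langle p_\lambda,p_\lambda\rangle_\alpha$. Pairing the first factor with $p_\lambda$ gives \eqref{eq:GJ}.

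\begin{theorem}[Do\l\k{e}ga--F\'eray {\cite[Corollary 4.2 and Proposition B.2]{DF16}}]\label{thm:DF}
For $\lambda,\mu,\nu\vdash n$, the coefficient $c^\lambda_{\mu\nu}$ is a polynomial in $\alpha$ with rational coefficients, of degree at most $n+\ell(\lambda)-\ell(\mu)-\ell(\nu)$. In particular, it is zero when this number is negative.
\end{theorem}

\subsection{Free and finite free multiplicative convolution}

Let $\kappa_k(x)$ be the free cumulants of a sequence $x$, let $NC(k)$ be the set of non-crossing partitions, and let $Kr$ be the Kreweras complement. The free multiplicative convolution is given by \cite[Lecture 14]{NS}
\begin{equation}\label{eq:free}
(x\boxtimes_\infty y)_k=\sum_{\pi\in NC(k)}\ \prod_{V\in\pi}\kappa_{|V|}(x)\prod_{W\in Kr(\pi)}y_{|W|}.
\end{equation}
Put $\he_k=e_k/\binom Nk$. For $a,b\in\C^N$, the \emph{finite free multiplicative convolution} \cite{MSS} is the unordered $N$-tuple $a\boxtimes^{\rm fin}b$ with $\he_k(a\boxtimes^{\rm fin}b)=\he_k(a)\he_k(b)$ for $k\le N$.

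\begin{theorem}[{\cite[Theorem 1.2 and Proposition 3.4]{AGP}}]\label{thm:AGP}
Suppose that, as $N\to\infty$, the empirical moments of $a,b\in\C^N$ converge to the moment sequences $x$ and $y$ of two probability measures. Then $m_k(a\boxtimes^{\rm fin}b)\to(x\boxtimes_\infty y)_k$ for every $k$.
\end{theorem}

\subsection{The $\beta$-product with formal parameters}

From now on $N$ and $\alpha$ are indeterminates, unless we specialize them. We work over the field
\[
K=\Q(N,\alpha)=\Q(u,v),\qquad u=1/N,\quad v=\alpha/N.
\]
Let $\Lambda_K=K[m_1,m_2,\dots]$ be the algebra of symmetric functions, where $m_k=up_k$. The symbol $m_\lambda$ always means $\prod_im_{\lambda_i}$. Let $\eps:\Lambda_K\to K$ be the homomorphism with $\eps(m_k)=1$, which is the substitution in (J2), and set $\hP_\lambda=P_\lambda/\eps(P_\lambda)$. We define a $K$-linear map by
\[
\Delta:\Lambda_K\to\Lambda_K\otimes\Lambda_K,\qquad\Delta\hP_\lambda=\hP_\lambda\otimes\hP_\lambda.
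\]
Its target is the polynomial ring in $x_k=m_k\otimes1$ and $y_k=1\otimes m_k$.

Fix a real number $\alpha=2/\beta>0$ and an integer $N\ge n$. By (J1) and (J2), the $\hP_\lambda$ with $|\lambda|\le n$ are regular at this point, and they remain a basis in degrees at most $n$. So $\Delta$ can be specialized in those degrees, and \eqref{eq:def} becomes
\begin{equation}\label{eq:spec}
\E_{a\boxtimes_\beta b}[f]=(\E_a\otimes\E_b)[\Delta f]\qquad\text{for }\deg f\le n.
\end{equation}
In particular, if $a$ and $b$ are vectors, the left-hand side of \eqref{eq:main} is the value at $x=m(a)$, $y=m(b)$ of
\[
C_\bk:=c^\Delta_r(m_{k_1},\dots,m_{k_r}).
\]

\section{The $\beta$-product at low temperature}\label{sec:low}

Let $R\subset K$ be the ring of rational functions of $\alpha$, with coefficients in $\Q(N)$, that are regular at $\alpha=0$. Let $\Lambda_R=R[m_1,m_2,\dots]$. Since $\binom Nk$ is invertible in $R$, we also have $\Lambda_R=R[\he_1,\he_2,\dots]$. The goal of this section is to prove that $C_\bk$ is divisible by $\alpha^{r-1}$ in $\Lambda_R\otimes\Lambda_R$.

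\subsection{Maps with small cumulants}

\begin{definition}[Small cumulants]
A unital $R$-linear map $T:\mathcal A\to\mathcal B$ between commutative $R$-algebras has \emph{small cumulants} if $c^T_r(f_1,\dots,f_r)\in\alpha^{r-1}\mathcal B$ for all $r\ge1$ and all $f_1,\dots,f_r\in\mathcal A$.
\end{definition}

Homomorphisms have small cumulants. Conversely, a map with small cumulants is a homomorphism modulo $\alpha$.

\begin{lemma}\label{lem:small}
\begin{enumerate}[(i)]
\item It suffices to check the condition when the $f_i$ belong to a generating set of $\mathcal A$.
\item If $S$ and $T$ have small cumulants, then so do $S\otimes T$ and, when it is defined, $S\circ T$.
\item If $T$ is bijective and has small cumulants, then so does $T^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By multilinearity we may assume that each argument is a nonempty product of generators, and apply \eqref{eq:LS}. The term indexed by $\pi$ is divisible by $\alpha^{n-\#\pi}$. Form the bipartite graph whose vertices are the blocks of $\pi$ and of $\tau$, with one edge for each $i\in[n]$. It is connected because $\pi\vee\tau=1_n$. Hence $\#\pi+r\le n+1$, that is, $n-\#\pi\ge r-1$.

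(ii) The domain of $S\otimes T$ is generated by the elements $f\otimes1$ and $1\otimes g$. By \eqref{eq:gen}, a cumulant with arguments of both kinds is zero, so (i) applies. For the composition, the term indexed by $\pi$ in \eqref{eq:Bri} is divisible by $\alpha^{r-\#\pi}\alpha^{\#\pi-1}=\alpha^{r-1}$.

(iii) Put $S=T^{-1}$ and use induction on $r$. For $r\ge2$, formula \eqref{eq:Bri} applied to $T\circ S=\mathrm{id}$ reads
\[
0=T\big(c^S_r(f_1,\dots,f_r)\big)+\sum_{\pi\ne1_r}c^T_{\#\pi}\big(c^S(f_V):V\in\pi\big).
\]
As in (ii), the induction hypothesis makes the sum divisible by $\alpha^{r-1}$. Now apply $S$.
\end{proof}

\subsection{Jack polynomials near $\alpha=0$}

By (J1), the $P_\lambda$ form an $R$-basis of $\Lambda_R$. The scalar $\eps(P_\lambda)$ is congruent to $\prod_j\binom N{\lambda'_j}$ modulo $\alpha$, so it is a unit of $R$. Therefore
\[
T:\Lambda_R\to\Lambda_R,\qquad T\Big(\prod_j\he_{\lambda'_j}\Big)=\hP_\lambda,
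\]
is an $R$-linear bijection. The next proposition is a normalized form of the strong factorization property \cite{DF17}.

\begin{proposition}\label{prop:T}
The map $T$ has small cumulants.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:small}(i), it is enough to take arguments $\he_{k_1},\dots,\he_{k_r}$. For $I\subset[r]$, let $\lambda_I$ be the partition whose columns have heights $k_i$, $i\in I$. For $I\neq\emptyset$ put $\psi_I=c^T_{|I|}(\he_{k_i}:i\in I)$. With $t_i^2=0$, equation \eqref{eq:gen} says that
\[
\sum_It^I\hP_{\lambda_I}=e^\Psi,\qquad\Psi:=\sum_{I\ne\emptyset}t^I\psi_I.
\]
Counting boxes by columns and by rows, we find
\[
E_{\lambda_I}=-\sum_{i\in I}\binom{k_i}2+\alpha\sum_{\{i,j\}\subset I}\min(k_i,k_j),
\]
where the last sum runs over subsets with two elements. Consider the derivations $\vartheta_i=t_i\,\partial/\partial t_i$ and the operator
\[
\mathcal E=-\sum_i\binom{k_i}2\vartheta_i+\alpha\sum_{i<j}\min(k_i,k_j)\,\vartheta_i\vartheta_j.
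\]
It multiplies $t^I$ by $E_{\lambda_I}$, so (J5) gives $De^\Psi=\mathcal Ee^\Psi$. We divide by $e^\Psi$ and use \eqref{eq:B} to get
\[
D\Psi+\frac\alpha2\Gamma(\Psi,\Psi)=\mathcal E\Psi+\alpha\sum_{i<j}\min(k_i,k_j)\,(\vartheta_i\Psi)(\vartheta_j\Psi).
\]
The coefficient of $t^I$ in this identity is
\begin{equation}\label{eq:rec}
(D-E_{\lambda_I})\psi_I=\alpha\sum_{\{J,J'\}}\Big(\sum_{i\in J,\,j\in J'}\min(k_i,k_j)\,\psi_J\psi_{J'}-\Gamma(\psi_J,\psi_{J'})\Big),
\end{equation}
where $\{J,J'\}$ runs over the partitions of $I$ into two nonempty sets.

We show that $\psi_I\in\alpha^{|I|-1}\Lambda_R$ by induction on $|I|$. This is clear for $|I|=1$, so let $|I|\ge2$. By the induction hypothesis, the right-hand side of \eqref{eq:rec} lies in $\alpha^{|I|-1}\Lambda_R$.

Let $\mathcal V_\lambda$ be the $R$-span of the $\hP_\nu$ with $\nu\le\lambda$. By (J1) it is also the span of the corresponding monomial symmetric functions, and hence $\mathcal V_\lambda\mathcal V_\mu\subset\mathcal V_{\lambda+\mu}$. Since $\lambda_J+\lambda_{J'}=\lambda_{J\cup J'}$ for disjoint $J$ and $J'$, it follows from \eqref{eq:mc} that $\psi_I\in\mathcal V_{\lambda_I}$. Write
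\[
\psi_I=\sum_{\nu\le\lambda_I}s_\nu\hP_\nu,\qquad s_\nu\in R.
\]
Then \eqref{eq:rec} shows that $(E_\nu-E_{\lambda_I})s_\nu\in\alpha^{|I|-1}R$. If $\nu<\lambda_I$, the factor $E_\nu-E_{\lambda_I}$ is congruent to $n(\lambda_I)-n(\nu)\ne0$ modulo $\alpha$. So it is a unit, and $s_\nu\in\alpha^{|I|-1}R$.

It remains to treat $\nu=\lambda_I$. Applying the homomorphism $\eps$ to $e^\Psi$ gives $\prod_i(1+t_i)$, so $\eps(\Psi)=\sum_it_i$. Thus $\sum_\nu s_\nu=\eps(\psi_I)=0$, and the last coefficient also belongs to $\alpha^{|I|-1}R$.
\end{proof}

\begin{proposition}[Low temperature estimate]\label{prop:low}
The map $\Delta$ sends $\Lambda_R$ into $\Lambda_R\otimes\Lambda_R$ and has small cumulants.
\end{proposition}

\begin{proof}
Let $\Delta^{\rm fin}:\Lambda_R\to\Lambda_R\otimes\Lambda_R$ be the homomorphism with $\he_k\mapsto\he_k\otimes\he_k$. Evaluating both sides at $\hP_\lambda$, we see that
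\[
\Delta=(T\otimes T)\circ\Delta^{\rm fin}\circ T^{-1}.
\]
The claim now follows from Proposition \ref{prop:T} and Lemma \ref{lem:small}.
\end{proof}

In words, the $\beta$-product is the finite free convolution conjugated by $T$. Since $T$ is the identity modulo $\alpha$, we also obtain
\begin{equation}\label{eq:modalpha}
\Delta\equiv\Delta^{\rm fin}\pmod\alpha.
\end{equation}

\subsection{The first order term}

The following computation is needed only for Theorem \ref{thm:cov}(ii). For $k\ge l\ge1$ and $0\le j\le l$, put $Q_j=\he_{k+j}\he_{l-j}$. For $j\ge1$, put
\[
\omega_j=\Big(\frac1j+\frac1{k-l+j}\Big)\frac{\binom N{k+j}\binom N{l-j}}{\binom Nk\binom Nl}.
\]

\begin{lemma}\label{lem:first}
Modulo $\alpha^2$ we have
$\displaystyle c_2^\Delta(\he_k,\he_l)\equiv\alpha\sum_{j=1}^l\omega_j\,(Q_j-Q_0)\otimes(Q_j-Q_0)$.
\end{lemma}

\begin{proof}
In terms of the underlying variables $\xi_i$, one has $\Gamma(f,g)=\sum_i\xi_i^2\,\partial_{\xi_i}f\,\partial_{\xi_i}g$. For the series $e(s)=\sum_ke_ks^k=\prod_i(1+\xi_is)$ this gives
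\[
\Gamma(e(s),e(t))=\frac{st}{s-t}\big(e(s)e'(t)-e'(s)e(t)\big).
\]
Expanding in powers of $t/s$ and taking the coefficient of $s^kt^l$, we get
\[
\Gamma(e_k,e_l)=l\,e_ke_l-\sum_{j=1}^l(k-l+2j)\,e_{k+j}e_{l-j}.
\]
Let $\lambda$ have columns of heights $k$ and $l$, and write $\hP_\lambda=Q_0+\alpha\psi$ with $\psi\in\mathcal V_\lambda$. Equation \eqref{eq:rec} becomes
\[
(D-E_\lambda)\psi=\sum_{j=1}^l(k-l+2j)\,\frac{e_{k+j}e_{l-j}}{\binom Nk\binom Nl}.
\]
Modulo $\alpha$, the functions $Q_0,\dots,Q_l$ form a basis of $\mathcal V_\lambda$, and $D-E_\lambda$ multiplies $Q_j$ by $-j(k-l+j)$. Together with $\eps(\psi)=0$, this yields $\psi\equiv-\sum_j\omega_j(Q_j-Q_0)$ modulo $\alpha$. Now $\Delta Q_0=\hP_\lambda\otimes\hP_\lambda-\alpha\Delta\psi$. By \eqref{eq:modalpha}, we conclude that modulo $\alpha^2$,
\[
\Delta Q_0-Q_0\otimes Q_0\equiv\alpha\sum_j\omega_j\Big(Q_j\otimes Q_j-Q_0\otimes Q_0-(Q_j-Q_0)\otimes Q_0-Q_0\otimes(Q_j-Q_0)\Big).
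\]
The left-hand side is $c_2^\Delta(\he_k,\he_l)$, and the bracket equals $(Q_j-Q_0)\otimes(Q_j-Q_0)$.
\end{proof}

\section{Topological expansion}\label{sec:top}

Proposition \ref{prop:low} concerns a generic value of $N$, and by itself it says nothing about $N\to\infty$. We now add two ingredients: a list of the possible poles of $\Delta$, and a symmetry between $u$ and $v$.

\subsection{Denominators}

Let $\mathcal O_n$ be the ring obtained from $\Q[u,v]$ by inverting the polynomials $1+jv-iu$ with $0\le i,j<n$.

\begin{proposition}\label{prop:den}
If $|\lambda|\le n$, then $\Delta m_\lambda$ is a polynomial in $x$ and $y$ with coefficients in $\mathcal O_n$.
\end{proposition}

\begin{proof}
We may assume that $|\lambda|=n$, and we work in the homogeneous component of degree $n$. Set $\Delta_1=u^n\Delta_0$. Since $m_\lambda=u^{\ell(\lambda)}p_\lambda$, equation \eqref{eq:GJ} gives
\[
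\Delta_1m_\lambda=\sum_{\mu,\nu\vdash n}u^{n+\ell(\lambda)-\ell(\mu)-\ell(\nu)}\,c^\lambda_{\mu\nu}(v/u)\;m_\mu\otimes m_\nu.
\]
By Theorem \ref{thm:DF}, all these coefficients lie in $\Q[u,v]$. Hence so do the entries of the matrix of $L:=(\mathrm{id}\otimes\eps)\circ\Delta_1$ in the basis $(m_\lambda)$. On the other hand, (J2) shows that
\[
LJ_\lambda=u^n\eps(J_\lambda)J_\lambda=\prod_{(i,j)\in\lambda}\big(1+(j-1)v-(i-1)u\big)\,J_\lambda.
\]
So $\det L$ is a unit of $\mathcal O_n$, and by Cramer's rule $L^{-1}$ has entries in $\mathcal O_n$. Finally, $\Delta=\Delta_1\circ L^{-1}$, because both maps send $J_\lambda$ to $J_\lambda\otimes J_\lambda/\eps(J_\lambda)$.
\end{proof}

\subsection{Duality}

Let $\sigma$ be the involution of $K$ with $\sigma(u)=-v$ and $\sigma(v)=-u$. We let it act on $\Lambda_K$ and on $\Lambda_K\otimes\Lambda_K$ through the coefficients, so that it fixes every $m_k$, $x_k$ and $y_k$.

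\begin{lemma}[Duality]\label{lem:dual}
We have $\sigma(\hP_\lambda)=\hP_{\lambda'}$ and $\sigma\circ\Delta=\Delta\circ\sigma$.
\end{lemma}

\begin{proof}
Note that $\sigma(\alpha)=1/\alpha$ and $\sigma(p_k)=-m_k/v=-p_k/\alpha$. By (J3), $\sigma(P_\lambda)$ is therefore a nonzero multiple of $P_{\lambda'}$. Since $\sigma$ commutes with $\eps$, the first identity follows. The maps $\sigma\circ\Delta$ and $\Delta\circ\sigma$ are both $\sigma$-semilinear, and they agree on the basis $(\hP_\lambda)$.
\end{proof}

\subsection{Proof of the expansion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider one coefficient of the polynomial $C_\bk$. By Proposition \ref{prop:den} and \eqref{eq:mc}, it belongs to $\mathcal O_n$. By Lemma \ref{lem:dual}, it is fixed by $\sigma$. The involution $\sigma$ permutes the polynomials $1+jv-iu$ with $0\le i,j<n$. So we can write the coefficient as $G/\Pi$, where $\Pi$ is a $\sigma$-invariant product of these polynomials, and then $G\in\Q[u,v]$ is $\sigma$-invariant too.

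By Proposition \ref{prop:low}, $G/\Pi$ belongs to $\alpha^{r-1}R=v^{r-1}R$. Hence $v^{r-1}$ divides $G$ in $\Q[u,v]$. Applying $\sigma$, we see that $u^{r-1}$ divides $G$ as well. Thus $G=(uv)^{r-1}G_1$ for a $\sigma$-invariant polynomial $G_1$. Define $F_\bk=C_\bk/(uv)^{r-1}$. Then (i) and (ii) hold, and \eqref{eq:main} follows from \eqref{eq:spec}.

To prove (iii) we look at $\alpha=\infty$. There $P_\lambda$ becomes a monomial symmetric function, and the value of $\eps$ on it is a nonzero polynomial in $N$. So the $\hP_\lambda$ form a basis over the ring of rational functions of $\alpha$, with coefficients in $\Q(N)$, that are regular at $\alpha=\infty$. It follows that $G/\Pi$, as a rational function of $v$ over $\Q(u)$, has no pole at $v=\infty$. If $q$ is the degree of $\Pi$ in $v$, this means that $G_1$ has degree at most $q-r+1$ in $v$. Substituting $v=w/(1-w)$, we obtain
\[
(1+v)^{r-1}\frac{G_1}{\Pi}=\frac{(1-w)^{q-r+1}G_1}{(1-w)^q\,\Pi}.
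\]
The numerator is a polynomial in $u$ and $w$. The denominator is a product of factors of the two forms
\[
1-iu\qquad\text{and}\qquad(1-iu)(1-w)+jw,\qquad 0\le i<n,\quad 1\le j<n.
\]
All of them are positive on $[0,1/n]\times[0,1]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
The polynomials $G_1$ and $\Pi$ above are symmetric in $-u$ and $v$. So they are polynomials in $v-u$ and $uv$. Since $\Pi(0,0)=1$, we get an expansion
\begin{equation}\label{eq:taylor}
F_\bk=\sum_{g,s\ge0}(uv)^g(v-u)^sF_\bk^{g,s}(x,y),
\end{equation}
which converges near the origin. Now substitute $uv=(2/\beta)N^{-2}$ and $v-u=(2/\beta-1)N^{-1}$ in \eqref{eq:main}, and multiply by $N^r$.
\end{proof}

\section{Limit theorems and examples}\label{sec:limits}

\subsection{Identification of the limit}

For $r=1$ we write $F_k$ and $H_k$ in place of $F_{(k)}$ and $H_{(k)}$. Thus $F_k=H_k=\Delta m_k$. In this section $\gamma$ also denotes the element $1/v=N/\alpha$ of $K$. By (J4) and \eqref{eq:X},
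\begin{equation}\label{eq:onerow}
\hP_{(k)}=X_k(m;\gamma),\qquad\text{and hence}\qquad\Delta X_k=X_k\otimes X_k.
\end{equation}

\begin{proposition}[Boundary values]\label{prop:bdry}
\begin{enumerate}[(i)]
\item For integers $N\ge k$ and $a,b\in\C^N$, we have $F_k(m(a),m(b);1/N,0)=m_k(a\boxtimes^{\rm fin}b)$.
\item For every $\gamma\in[0,\infty]$, we have $H_k\big(x,y;0,\frac1{1+\gamma}\big)=(x\boxtimes_\gamma y)_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Newton's identities, $m_k$ is a polynomial in $\he_1,\dots,\he_k$ with coefficients in $\Q[N,N^{-1}]$. By \eqref{eq:modalpha}, $F_k(x,y;1/N,0)$ is the same polynomial evaluated at the products $\he_j\otimes\he_j$. This identity has no pole at integers $N\ge k$, and there it is the definition of $m_k(a\boxtimes^{\rm fin}b)$.

(ii) Suppose first that $\gamma=\infty$. Let $x$ and $y$ be the moments of two compactly supported probability measures on $(0,\infty)$, and choose vectors $a$ and $b$ whose empirical moments converge to them. Since $F_k$ is continuous at $u=v=0$, part (i) and Theorem \ref{thm:AGP} give $F_k(x,y;0,0)=(x\boxtimes_\infty y)_k$. Both sides are polynomials in the first $k$ entries of $x$ and $y$, and these entries fill a set with nonempty interior in $\mathbb R^{2k}$. So the identity holds for all $x$ and $y$.

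Next let $0<\gamma<\infty$. By Theorem \ref{thm:main}, the cumulants $C_\bk$ with $r\ge2$ vanish at $u=0$. Hence at $u=0$ the map $\Delta$ is the homomorphism that sends $m_j$ to $z_j:=H_j(x,y;0,\frac1{1+\gamma})$. The coefficients of $X_k$ do not involve $u$. So \eqref{eq:onerow} gives $X_k(z;\gamma)=X_k(x;\gamma)X_k(y;\gamma)$, which is \eqref{eq:gammaconv}. The case $\gamma=0$ follows by continuity, using Theorem \ref{thm:main}(iii).
\end{proof}

\begin{remark}[The first correction]
Fix $\beta$, and let the entries of $a$ and $b$ be bounded. Compare \eqref{eq:taylor} with its special case $v=0$, and use Proposition \ref{prop:bdry}. This gives
\[
\E_{a\boxtimes_\beta b}[m_k]=\frac2\beta\,\big(m(a)\boxtimes_\infty m(b)\big)_k+\Big(1-\frac2\beta\Big)\,m_k(a\boxtimes^{\rm fin}b)+O(N^{-2}).
\]
So the free and the finite free convolutions together determine the $1/N$ term for every $\beta$.
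\end{remark}

\subsection{Law of large numbers and fluctuations}

Here $N$ and $\beta=\beta_N$ are numbers again, with $\beta N/2\to\gamma$. Thus $(u,w)\to(0,\frac1{1+\gamma})$ and $h\le1/N\to0$. By Theorem \ref{thm:main}(iii), the coefficients of every $H_\bk(x,y;u,w)$ converge. We write $\E'=\E_a\otimes\E_b$, and $H_V$ for $H_{(k_i:\,i\in V)}$.

\begin{proof}[Proof of Theorem \ref{thm:lln}]
For $N\ge k_1+\dots+k_r$, equations \eqref{eq:spec} and \eqref{eq:mc} give
\[
\E_{a\boxtimes_\beta b}[m_{k_1}\cdots m_{k_r}]=\sum_{\pi\in\mathcal P(r)}h^{r-\#\pi}\,\E'\Big[\prod_{V\in\pi}H_V\Big].
\]
By hypothesis, the value of $\E'$ on a fixed polynomial tends to the value of that polynomial at the limiting point $(x,y)$. So every expectation on the right converges, and only the partition into singletons contributes to the limit. By Proposition \ref{prop:bdry}(ii), its contribution is $\prod_i(x\boxtimes_\gamma y)_{k_i}$.
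\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let $\zeta$ be the family of variables $h^{-1/2}(m_k\otimes1-\E_a[m_k])$ and $h^{-1/2}(1\otimes m_k-\E_b[m_k])$. Under $\E'$, the joint moments of $\zeta$ converge to the Wick moments with covariance $\Sigma^a\oplus\Sigma^b$.

Let $f^N$ be polynomials of bounded degree in finitely many of the variables $m_k\otimes1$ and $1\otimes m_k$, whose coefficients converge to those of $f$. Expand $f^N$ around the means. Then $h^{-1/2}(f^N-\E'[f^N])$ is the sum of a linear form in $\zeta$, whose coefficients tend to $\nabla f(x,y)$, and of $h^{1/2}$ times a polynomial in $\zeta$ with bounded coefficients. For any finite family of such polynomials, it follows that
\begin{equation}\label{eq:delta}
\begin{aligned}
h^{-1}c_2^{\E'}(f_1^N,f_2^N)&\to\nabla f_1^{\,T}(\Sigma^a\oplus\Sigma^b)\nabla f_2,\\
c_s^{\E'}(f^N_1,\dots,f^N_s)&=o(h^{s/2})\qquad\text{for }s\ge3.
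\end{aligned}
\end{equation}
By \eqref{eq:spec} and \eqref{eq:Bri}, the cumulants of the product are
\[
c_r(m_{k_1},\dots,m_{k_r})=\sum_{\pi\in\mathcal P(r)}h^{r-\#\pi}\,c^{\E'}_{\#\pi}(H_V:V\in\pi).
\]
Let $r\ge3$. The term with $\#\pi=1$ is $O(h^{r-1})$. The terms with $2\le\#\pi<r$ are $O(h^{r-\#\pi/2})$, and the term with $\#\pi=r$ is $o(h^{r/2})$. So the sum is $o(h^{r/2})$. For $r=2$ we get
\[
h^{-1}c_2(m_k,m_l)=\E'[H_{(k,l)}]+h^{-1}c_2^{\E'}(H_k,H_l).
\]
The first term tends to $\Sigma^\gamma_{kl}(x,y)$. The limit of the second is given by \eqref{eq:delta} and Proposition \ref{prop:bdry}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
(i) Apply Theorem \ref{thm:clt} with $\beta=2$ to the spectra of $A$ and $B$, and note that $hN^2\to1$.

(ii) We compute $c_2^\Delta(X_k,X_l)$ in two ways. Both computations are modulo $u^2$, over the ring $\sigma(R)$ of rational functions of $u$, with coefficients in $\Q(\gamma)$, that are regular at $u=0$.

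First, apply $\sigma$ to Lemma \ref{lem:first}. By Lemma \ref{lem:dual} and \eqref{eq:onerow}, we have $\sigma(\he_k)=X_k$. Moreover $\sigma(\alpha)=\gamma u$ and $\sigma\big(\binom Nk\big)=\binom{-\gamma}k=(-1)^kg_k$. Hence
\[
c_2^\Delta(X_k,X_l)\equiv\gamma u\sum_{j=1}^l\Big(\frac1j+\frac1{k-l+j}\Big)\frac{g_{k+j}\,g_{l-j}}{g_k\,g_l}\,\delta_j(x)\,\delta_j(y).
\]
Second, expand $X_k$ and $X_l$ into products of moments and use \eqref{eq:LS}. By Theorem \ref{thm:main}, a partition $\pi$ of $[n]$ contributes a multiple of $u^{n-\#\pi}$. The only partitions that survive modulo $u^2$ consist of singletons and of one pair, which joins the two products. With Proposition \ref{prop:bdry}(ii), this gives
\[
c_2^\Delta(X_k,X_l)\equiv\frac{u}{1+\gamma}\sum_{i,i'}\partial_iX_k(z)\,\partial_{i'}X_l(z)\,\Sigma^\gamma_{ii'}(x,y).
\]
Comparing the two expressions proves \eqref{eq:cov} as an identity of rational functions of $\gamma$. Neither side has a pole in $(0,\infty)$.
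\end{proof}

\subsection{Examples}

\begin{example}[Degree two]
Up to scalars, the Jack polynomials of degree two are $m_1^2+vm_2$ and $m_1^2-um_2$. Write $V_x=x_2-x_1^2$ and $V_y=y_2-y_1^2$. A direct computation from \eqref{eq:def} gives
\[
F_2=x_2y_1^2+x_1^2y_2-x_1^2y_1^2+\frac{v-u-uv}{(1-u)(1+v)}\,V_xV_y,\qquad F_{(1,1)}=\frac{V_xV_y}{(1-u)(1+v)}.
\]
At $u=v=0$, the first expression is the second moment of a free product. As $v\to\infty$ it tends to $x_2y_2$. The variance of $m_1$ is exactly $hV_xV_y/(1-u)$, so the scale $h$ in Theorem \ref{thm:clt} is the correct one in every regime.
\end{example}

\begin{example}[Very high temperature]
Let $\gamma\to0$ in \eqref{eq:cov}. Then $X_k\to x_k$, and $g_k\sim\gamma/k$ for $k\ge1$. Only the term $j=l$ survives, and we obtain
\[
\Sigma^0_{kl}(x,y)=(x_{k+l}-x_kx_l)(y_{k+l}-y_ky_l).
\]
This is the limiting covariance of the sums $N^{-1/2}\sum_i(a_ib_{\rho(i)})^k$, where $\rho$ is a uniformly random permutation.
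\end{example}

\begin{example}[Products of projections]
Consider $M$ vectors with entries in $\{0,1\}$, in which the proportions of ones converge to $\tau_1,\dots,\tau_M$, and let $0<\gamma<\infty$. For the $i$-th vector, the right-hand side of \eqref{eq:X} is $(1-t)^{-\gamma\tau_i}$. By Theorem \ref{thm:lln}, the limiting moments $z_k$ of the $\beta$-product of the $M$ vectors are given by a hypergeometric series:
\[
\exp\Big(\gamma\sum_{k\ge1}\frac{z_k}{k}t^k\Big)={}_MF_{M-1}(\gamma\tau_1,\dots,\gamma\tau_M;\gamma,\dots,\gamma;t).
\]
As $\gamma$ goes from $0$ to $\infty$, these moments pass continuously from those of a product of independent Bernoulli variables to those of a product of free projections.
\end{example}

\end{document}
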